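# EQUAL PERCENT BIAS REDUCING MATCHING METHODS WITH ARBITRARY COVARIATE DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

Matched sampling is used in observational studies to make treated and control groups comparable on $p$ covariates. A matching method is equal percent bias reducing (EPBR) if it changes the bias in every linear combination of the covariates by the same factor. Rubin and Stuart [*Ann. Statist.* **34** (2006) 1814–1826] obtained this property, with companion results for variances, for all affinely invariant methods under certain mixtures of ellipsoidal distributions. We extend their main theorem to arbitrary distributions and prove its converse, which identifies exactly the distributions for which its conclusions hold. We then show that EPBR can be achieved with no distributional assumption beyond finite means. For continuous covariates, such a method can remove bias if and only if both groups are subsampled and there are at least $p+4$ units, and it must be randomized. We construct one that is exactly EPBR in finite samples and asymptotically attains the largest possible bias reduction for every pair of distributions.

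**1. Background.** When treatments are not randomized, treated units (e.g., participants in a training program) usually differ from control units on covariates $X$ (e.g., schooling, past earnings). Matching discards units in order to reduce these differences. Reducing the bias in each covariate, however, can increase the bias in some linear combination of them, and that combination may be the one that predicts the outcome. The EPBR property was introduced to rule this out.

Let $X$ have $p\ge2$ components, with distributions $F_t$ and $F_c$ in the treated and control populations. Their means $\mu_t,\mu_c$ are always assumed finite, and $\Delta=\mu_t-\mu_c$ is the initial bias. We observe independent random samples $X_{g1},\dots,X_{gN_g}$ from $F_g$, $g\in\{t,c\}$, and put $N=N_t+N_c$.

A matching method assigns to each data set, measurably, a probability distribution over selections of $m_t\geq1$ treated and $m_c\geq1$ control units. It is *nonrandomized* if this distribution is always degenerate. It is *affinely invariant* if this distribution is unchanged when one invertible affine map is applied to all units, as with Mahalanobis or discriminant matching. Write $\overline X_{mg}$ and $\nu_{mg}$ for the mean and sample covariance matrix in matched group $g$, and set

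$$D=\overline X_{mt}-\overline X_{mc},\qquad B=E(D).$$

The method is EPBR at $(F_t,F_c)$ if $B=\lambda\Delta$ for some scalar $\lambda$.

Rubin [13] defined EPBR and gave distributional settings in which it holds, and in [14] he studied the largest reduction available to EPBR methods. Rubin and Thomas [16] described the effects of all affinely invariant methods for proportional ellipsoidal distributions. Rubin and Stuart [15, Theorem 3.1] extended this description to discriminant mixtures of proportional ellipsoidally symmetric (DMPES) distributions. They showed that, in suitable coordinates and for a fixed vector $U\neq0$, every affinely invariant method satisfies

$$E(\overline X_{mt}),\,E(\overline X_{mc})\in\operatorname{span}(U),\qquad \operatorname{var}(D),\,E(\nu_{mt}),\,E(\nu_{mc})\in\operatorname{span}(I,UU').\tag{1}$$

EPBR follows when $\Delta\ne0$.

The later results known to us also give sufficient conditions. Iacus, King and Porro [5] criticized the dependence of EPBR on distributional assumptions, and Yatracos [17] obtained the property under moment conditions for a particular class of matchings. Kallus [8, Appendix A] generalized the notion and reproved the ellipsoidal result. Analogues for rerandomization hold under ellipsoidal or conditionally ellipsoidal symmetry [12, 18]. In a different direction, Jin [7] proved asymptotic balance for optimal pair matching with $p\le3$ under smoothness and overlap conditions.

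This paper answers two questions. The first asks for which distributions every affinely invariant method is EPBR, or satisfies (1). Sections 2–5 give necessary and sufficient conditions in terms of the affine symmetries shared by $F_t$ and $F_c$. Sufficiency is the symmetry argument of [15, 16], and the new part is necessity. The second question asks whether one method can be EPBR for every pair of distributions. Section 6 determines exactly when such a method can remove bias, and Section 7 constructs one that is asymptotically optimal.

**2. The symmetry group of a pair of distributions.** In Sections 2–5 we assume that $F_c$ is *nondegenerate*, that is, not concentrated on a hyperplane.

DEFINITION. The *symmetry group* $G$ of $(F_t,F_c)$ consists of the invertible affine maps that preserve both $F_t$ and $F_c$.

Place the origin at $\mu_c$, so that the elements of $G$ are linear. The group is closed, and its transposes preserve the norm $\beta\mapsto E|\beta'X_{c1}|$, so it is compact. We may therefore use coordinates in which $G$ consists of orthogonal matrices. When $F_c$ has a covariance matrix $\Sigma_c$, we do so by taking $\Sigma_c=I$. In this *canonical form*, define

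$$V=\{v:Av=v\text{ for all }A\in G\},\qquad \mathcal S=\{Q=Q':AQA'=Q\text{ for all }A\in G\}.$$

Always $\Delta\in V$.

An affinely invariant method does not see the coordinate system. The following lemma shows that in large samples it can nevertheless recover the coordinates up to an element of $G$. Extend both samples to infinite sequences. Let $H_n$ be the orthogonal projection onto the column space of the $2n\times(p+1)$ matrix with rows $(1,X_{gi}')$, $g\in\{t,c\}$, $i\le n$. Each $H_n$ is affinely invariant. Put $\mathcal H_n=\sigma(H_1,\dots,H_n)$.

LEMMA 2.1. *Let $\phi$ be an integrable Borel function of the two sequences that is unchanged when any one $A\in G$ is applied to all units. Then $E(\phi\mid\mathcal H_n)\to\phi$ in $L^1$.*

PROOF. Let $\Omega_0$ be the Borel set of pairs of sequences whose empirical distributions converge weakly to $F_t$ and $F_c$. It has probability one. Suppose $x,y\in\Omega_0$ have the same $H=(H_1,H_2,\dots)$. By nondegeneracy, the matrices defining $H_n$ have rank $p+1$ for large $n$. Equality of their column spaces gives a unique invertible affine map $A$ with $y_{gi}=A(x_{gi})$ for $i\le n$. By uniqueness, $A$ does not depend on $n$. Taking weak limits shows that $A\in G$, and so $\phi(x)=\phi(y)$.

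The next step is an argument of Blackwell [2]. For each real $a$, the images under $H$ of $\Omega_0\cap\{\phi\le a\}$ and $\Omega_0\cap\{\phi>a\}$ are disjoint analytic sets. Disjoint analytic subsets of a Polish space are separated by a Borel set [9, Theorem 14.7]. Hence $\{\phi\le a\}$ differs from an event in $\sigma(H)$ by a null set. Thus $\phi=E(\phi\mid H)$ almost surely, and the martingale convergence theorem applies. □

We shall often specify a method through weights. Call $w=(w_{gi})$ *admissible* if $0\le w_{gi}\le1/m_g$ and $\sum_iw_{gi}=1$ in each group. Systematic sampling then selects exactly $m_g$ units from group $g$, with inclusion probabilities $m_gw_{gi}$. The conditional mean of $D$ given the data is

$$D(w)=\sum_iw_{ti}X_{ti}-\sum_jw_{cj}X_{cj}.$$

**3. Necessary and sufficient conditions for affinely invariant methods.** Statements about $\operatorname{var}(D)$ and $\nu_{mg}$ presuppose finite second moments, and those about $\nu_{mg}$ also presuppose $m_g\ge2$.

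THEOREM 3.1. (a) *For all sample sizes, every affinely invariant method satisfies*

$$E(\overline X_{mt}),\,E(\overline X_{mc})\in V,\qquad \operatorname{var}(D),\,E(\nu_{mt}),\,E(\nu_{mc})\in\mathcal S.$$

(b) *There is an $n_0$, depending only on $(F_t,F_c)$, with the following property. Fix $N_t,N_c\ge n_0$ and the matched sizes, and let the method range over all affinely invariant methods. If $m_c<N_c$, the affine hull of the biases $B$ is $V$. If $2\le m_c\le N_c-2$, the affine hull of the matrices $E(\nu_{mc})$ is $\mathcal S$, and so is that of the matrices $\operatorname{var}(D)$.*

PROOF. Applying $A\in G$ to all units preserves the joint distribution of the data and the selection. This gives (a).

For (b), put $e=X_{c1}-X_{c2}$ and $f=X_{c3}-X_{c4}$. The linear spaces

$$V_n=\{v\in V:E(v'e\mid\mathcal H_n)=0\},\qquad \mathcal S_n=\{Q\in\mathcal S:E(e'Qf\mid\mathcal H_n)=0\}$$

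decrease with $n$, and Lemma 2.1 applies to $v'e$ and $e'Qf$. If $v$ lies in every $V_n$, then $v'e=0$ almost surely, so $v=0$ by nondegeneracy. If $Q$ lies in every $\mathcal S_n$, then $e'Qf=0$ almost surely. Since $e$ and $f$ are independent and nondegenerate, $Q=0$. The spaces are finite dimensional, so $V_{n_0}=\{0\}$ and $\mathcal S_{n_0}=\{0\}$ for some $n_0$.

Let $\psi(s)$ be an integrable statistic of the data and the selection $s$. The method that makes one fixed selection on an event of $\mathcal H_{n_0}$, and another fixed selection off that event, is affinely invariant. Consequently, if $\psi$ has the same expectation under all affinely invariant methods, then

$$E\{\psi(s)\mid\mathcal H_{n_0}\}\text{ is the same for all fixed selections }s.\tag{2}$$

If the affine hull of the biases were smaller than $V$, then $v'B$ would be constant for some nonzero $v\in V$. Apply (2) with $\psi=v'D$ to two selections that differ only in using control 1 or control 2. This gives $v\in V_{n_0}$, a contradiction.

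Next take four selections $s_{ij}$, $i\in\{1,2\}$, $j\in\{3,4\}$. They share their treated units and $m_c-2$ controls with indices above 4, and $s_{ij}$ also contains controls $i$ and $j$. For $Q\in\mathcal S$,

$$\psi(s_{13})-\psi(s_{14})-\psi(s_{23})+\psi(s_{24})=
\begin{cases}-2e'Qf/\{m_c(m_c-1)\},&\psi=\operatorname{tr}(Q\nu_{mc}),\\ 2e'Qf/m_c^2,&\psi=D'QD.\end{cases}$$

By (2), neither $\operatorname{tr}\{QE(\nu_{mc})\}$ nor $E(D'QD)$ is constant over methods unless $Q=0$. This proves the claim for $E(\nu_{mc})$.

Finally, suppose $\operatorname{tr}\{Q\operatorname{var}(D)\}=E(D'QD)-B'QB$ is constant. Choose by a fair coin between two methods with biases $B$ and $\tilde B$. The resulting variance is the average of their variances plus $(B-\tilde B)(B-\tilde B)'/4$, so $(B-\tilde B)'Q(B-\tilde B)=0$. The biases form a convex set with affine hull $V$, so their differences fill a neighborhood of $0$ in $V$. Hence $v'Qv=0$ on $V$. Then $E(D'QD)$ is constant, and $Q=0$. □

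Part (b) is a sampling counterpart of Grünbaum's conjecture, proved by Mordhorst [11], that the affine invariant points of a convex body are exactly the points fixed by its affine symmetries.

COROLLARY 3.1. *Let $N_t,N_c\ge n_0$.*

(a) *If $m_c<N_c$, every affinely invariant method is EPBR if and only if $V=\operatorname{span}(\Delta)$.*

(b) *If $2\le m_c\le N_c-2$, every affinely invariant method satisfies* (1) *if and only if $V\subset\operatorname{span}(U)$ and $\mathcal S\subset\operatorname{span}(I,UU')$. For $U=\Delta\ne0$, this holds if and only if $G\neq\{I\}$ and $G$ acts irreducibly on $\Delta^\perp$.*

*The conditions are sufficient at all sample sizes.*

PROOF. Only the last equivalence in (b) needs comment. Suppose $G$ is nontrivial and irreducible on $\Delta^\perp$. Then $V\cap\Delta^\perp=\{0\}$. For $Q\in\mathcal S$ we have $Q\Delta\in V$, so $Q$ preserves $\operatorname{span}(\Delta)$ and $\Delta^\perp$. Its eigenspaces in $\Delta^\perp$ are $G$-invariant, so it is scalar there. Conversely, $G=\{I\}$ gives $V=\mathbb R^p$, and the projection onto a nonzero proper invariant subspace of $\Delta^\perp$ lies in $\mathcal S$ but not in $\operatorname{span}(I,\Delta\Delta')$. □

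The canonical form loses no generality here. If (1) holds for all affinely invariant methods in some coordinates, random selection shows that $\mu_c\in\operatorname{span}(U)$ and $\Sigma_c\in\operatorname{span}(I,UU')$, so standardizing preserves (1).

One might hope that $n_0$ depends only on $p$. This is false in every dimension. The example uses gaps in a Fourier transform, a known obstruction to recovering a function from its correlations [6].

THEOREM 3.2. *For every $p\ge2$ and $M\geq2$ there is a pair with densities, finite second moments and $\Delta\ne0$ such that $V\ne\operatorname{span}(\Delta)$, yet every affinely invariant method is EPBR whenever $N\le M$.*

PROOF. Let $h$ be the density proportional to $w^{-4}\sin^4(w/4)$. It has finite variance, and its characteristic function $\chi$ vanishes outside $[-1,1]$. With $a=M+1$, the function $h_\theta(w)=h(w)\{1+\cos(aw+\theta)\}$ has Fourier transform

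$$\chi_\theta(s)=\chi(s)+\tfrac12e^{i\theta}\chi(s+a)+\tfrac12e^{-i\theta}\chi(s-a).$$

This equals $\chi$ near $0$, so $h_\theta$ is a density with mean zero. Let $X=(Z,W,R)$ have independent parts. Take $Z\sim N(1,1)$ for treated units and $Z\sim N(0,1)$ for controls, and take $W\sim h_\theta$ and $R\sim N(0,I_{p-2})$ in both groups.

The joint law of the differences among the $N$ values of $W$ is determined by the products $\prod_j\chi_\theta(s_j)$ with $\sum_js_j=0$. On expansion, a nonzero term has phase $e^{i\theta\sum k_j}$, where $k_j\in\{0,\pm1\}$ and $|s_j+k_ja|\le1$. Then $a|\sum k_j|\le N<a$, so $\sum k_j=0$. This law is therefore free of $\theta$. So is $B$, because the selection and $D$ are translation invariant.

For $\theta=0$, the map $(Z,W,R)\mapsto(Z,-W,-R)$ lies in $G$. Hence $B\in\operatorname{span}(\Delta)$ for every $\theta$.

Now take $\theta=\pi/2$ and scale $W$ to unit variance. A nonzero linear combination of $X$ is normal exactly when it does not involve $W$, since otherwise its characteristic function has compact support. Every $A\in G$, being orthogonal, therefore maps $W$ to $\pm W$. The minus sign is impossible because $h_{\pi/2}$ is not even. Thus $V$ contains the $W$ axis. □

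**4. The bias that matching can leave in a linear combination of $X$.** By Theorem 3.1, the bias in $Y=\beta'X$ after affinely invariant matching depends on $\beta$ only through its projection on $V$. In large samples no smaller subspace serves for all methods. For ellipsoidal models this shows that proportionality of the inner products, the "P" of DMPES, is not needed for EPBR.

COROLLARY 4.1. *Let $\Delta\neq0$.*

(a) *Suppose $F_t$ and $F_c$ are mixtures of ellipsoidal distributions with centers $\mu_k$ and positive definite inner products $\Sigma_k$, and all vectors $\Sigma_k^{-1}(\mu_i-\mu_j)$ are multiples of one vector $\gamma$. Then every affinely invariant method is EPBR.*

(b) *Suppose $F_t$ and $F_c$ are ellipsoidal with nonsingular covariance matrices $\Sigma_t,\Sigma_c$. Then every affinely invariant method is EPBR at all sample sizes if and only if $\Sigma_t^{-1}\Delta\propto\Sigma_c^{-1}\Delta$.*

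PROOF. In (a), the centers lie on a line with direction $\Delta$. The hyperplane $\{x:\gamma'x=0\}$ is the $\Sigma_k^{-1}$-orthogonal complement of $\Delta$ for every $k$. The affine map that fixes the line pointwise and reverses the directions in this hyperplane therefore preserves every component. Hence $V=\operatorname{span}(\Delta)$.

Sufficiency in (b) is a special case. For necessity, $\Sigma_t\in\mathcal S$ in canonical form, so $\Sigma_t^{-1}\Delta\in V$, and Corollary 3.1 applies. □

We next determine how large the bias can be. Suppose

$$N_t,N_c\to\infty,\qquad m_g/N_g\to\alpha_g\in(0,1],\tag{3}$$

and define

$$K_g=\Big\{\int xv\,dF_g:\ 0\le v\le1/\alpha_g,\ \int v\,dF_g=1\Big\},\qquad K=\{y-z:y\in K_t,\ z\in K_c\}.$$

The $K_g$ are the zonoid trimmed regions of Koshevoy and Mosler [10]. They are convex and, by weak-* compactness of the set of functions $v$, compact. Note that $\Delta\in K$.

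THEOREM 4.1. *Assume* (3).

(a) *For any sequence of methods, the biases are bounded and their limit points lie in $K$. This holds even if $F_c$ is degenerate.*

(b) *The limiting biases of sequences of affinely invariant methods are exactly the points of $K\cap V$.*

PROOF. We have $E(\overline X_{mg})=\int xv\,dF_g$, where

$$v(x)=m_g^{-1}\sum_iP(\text{unit }gi\text{ is selected}\mid X_{gi}=x).$$

This function lies between $0$ and $N_g/m_g$ and has integral one. Passing to weak-* convergent subsequences proves (a). With Theorem 3.1(a), it also gives one inclusion in (b).

Conversely, let $v_t,v_c$ represent $z\in K\cap V$. Averaging $v_g(Ax)$ over Haar measure on $G$ replaces $z$ by the average of $A^{-1}z$, which is $z$. So we may take each $v_g$ to be $G$-invariant.

With $n=\min(N_t,N_c)$, let $\hat v_{g1}$ be a version of $E\{v_g(X_{g1})\mid\mathcal H_n\}$ with values in $[0,1/\alpha_g]$. Let $\hat v_{gi}$ be the same statistic computed after interchanging units $1$ and $i$ of group $g$. These statistics are affinely invariant. By Lemma 2.1, $E|\hat v_{gi}-v_g(X_{gi})|$, which does not depend on $i$, tends to zero.

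Shrink the numbers $\alpha_g\hat v_{gi}$ by a common factor, either all toward $0$ or all toward $1$, until they sum to $m_g$. Use the results $\pi_{gi}$ as inclusion probabilities. The total change is $|m_g-\alpha_g\sum_i\hat v_{gi}|$, whose mean is $o(N_g)$ by the law of large numbers. Hence

$$N_g^{-1}\sum_iE|\pi_{gi}-\alpha_gv_g(X_{gi})|\to0.$$

These differences are bounded by one and $X$ is integrable, so the same holds with an extra factor $|X_{gi}|$ inside the expectation. Therefore $E(\overline X_{mg})\to\int xv_g\,dF_g$. □

If $\alpha_c<1$, reweighting can raise the control mean of any nonzero $Y$, so $\Delta$ is interior to $K$. When $V\ne\operatorname{span}(\Delta)$, affinely invariant matching can thus create, in an initially unbiased $Y$, a bias that persists as the samples grow.

**5. Matching with special covariates.** Write $X=(X^{(s)},X^{(r)})$, where $X^{(s)}$ contains covariates that receive special treatment, such as exact matching. Following [15, 16], a method is *conditionally affinely invariant* if it is unchanged by invertible affine maps of $X^{(r)}$ alone. Let $G^{(r)}$ be the closed subgroup of $G$ consisting of such maps.

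THEOREM 5.1. *Theorems* 3.1 *and* 4.1 *hold for conditionally affinely invariant methods when $V$ and $\mathcal S$ are defined by $G^{(r)}$ in place of $G$.*

PROOF. Replace $H_n$ by the special covariates of the first $n$ units of each group, together with the projection built from the rows $(1,X_{gi}^{(r)\prime})$. This statistic is conditionally affinely invariant. The map $A$ in the proof of Lemma 2.1 now acts on $X^{(r)}$ alone, so it lies in $G^{(r)}$. Thus the lemma holds for $G^{(r)}$, and the remaining arguments are unchanged. □

**6. Methods that are EPBR for all distributions.** We now fix the method and vary the distributions, dropping nondegeneracy and the canonical form. Call a method *universally EPBR* if it is EPBR at every pair with finite means. Call it *inert* if $B=\Delta$ at every such pair that has densities. Random selection has both properties.

THEOREM 6.1. (a) *A universally EPBR method, affinely invariant or not, is inert if any of the following holds:*

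(i) *$m_t=N_t$ or $m_c=N_c$;*

(ii) *all its selection probabilities are rational, as when it is nonrandomized;*

(iii) *$N\le p+3$.*

(b) *If $m_t<N_t$, $m_c<N_c$ and $N\ge p+4$, there is an affinely invariant, universally EPBR method with $0\le\lambda<1$ at every pair that has densities.*

PROOF. *Case* (i). We use the contamination device of Bahadur and Savage [1]. By symmetry, suppose $m_t=N_t$. Mix $F_t$ with a point mass at $\mu_t-\Delta/\varepsilon$, given probability $\varepsilon$. The new pair has no initial bias, so under it $E(\overline X_{mc})=\mu_c$.

Couple the two experiments using the same controls and the same auxiliary randomization. The treated samples differ only on an event of probability at most $N_t\varepsilon$ that is independent of the controls. Under the original pair, therefore,

$$|B-\Delta|=|E(\overline X_{mc})-\mu_c|\le2N_t\varepsilon\,E\max_j|X_{cj}|.$$

Let $\varepsilon\to0$.

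*A reduction for* (ii) *and* (iii). As in Halmos [4], we treat expectations as polynomials in the probabilities of atoms. Let $b(x)$ be the conditional mean of $D$ given the data set $x$, and let $\bar b(x)$ be its average over reorderings within groups. Fix an $x$ whose $Np$ coordinates are algebraically independent over the rationals. Lebesgue almost every $x$ has this property.

Let $F_t$ give probability $q_i$ to $x_{ti}$, and let $F_c$ give probability $r_j$ to $x_{cj}$. Then $B=B(q,r)$ is a vector of polynomials, homogeneous of degree $N_t$ in $q$ and $N_c$ in $r$, and

$$\Delta(q,r)=\sum_{i,j}q_ir_j(x_{ti}-x_{cj}).$$

It suffices to prove $B=\Delta$ for all probability vectors $q,r$. Indeed, homogeneity then gives the polynomial identity

$$B=\Lambda_0\Delta,\qquad \Lambda_0=\Big(\sum q_i\Big)^{N_t-1}\Big(\sum r_j\Big)^{N_c-1}.$$

Comparing coefficients of $\prod q_i\prod r_j$ yields $\bar b(x)=\bar x_t-\bar x_c$. This holds for almost every $x$, and integrating it shows that the method is inert.

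With subscripts denoting coordinates, EPBR and homogeneity give the polynomial identities

$$B_1\Delta_a=B_a\Delta_1,\qquad a=2,\dots,p.\tag{4}$$

*Case* (ii). Label the $N$ points $x_k$, and take rational probability vectors $q,r$. Then $B=\sum w_kx_k$ and $\Delta=\sum u_kx_k$ with rational coefficients, and in each sum the coefficients of the treated points add to one. By (4) with $a=2$,

$$\sum_{k,l}(w_ku_l-u_kw_l)x_{k1}x_{l2}=0.$$

Algebraic independence forces $w_ku_l=u_kw_l$ for all $k,l$. Summing over treated $l$ gives $w_k=u_k$. So $B=\Delta$ for rational $q,r$, and by continuity for all probability vectors.

*Case* (iii). By (i), we may assume $N_t,N_c\ge2$. The matrix of the bilinear form $\Delta_1$ has the nonzero minor $(x_{t1}-x_{t2})_1(x_{c1}-x_{c2})_1$. Thus $\Delta_1$ is not a linear form in $q$ times a linear form in $r$, and so it is irreducible. By algebraic independence it is not proportional to $\Delta_2$. It follows from (4) that $\Delta_1$ divides $B_1$, and then that $B=\Lambda\Delta$ for a polynomial $\Lambda$, homogeneous of degrees $N_t-1$ and $N_c-1$.

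A monomial of these degrees involves at most $N-2\le p+1$ of the points, including at least one from each group. These points are affinely independent, so some affine function, with linear part $\beta$, equals $1$ at the treated ones and $0$ at the controls. For distributions supported on these points, $\beta'B=\beta'\Delta=1$, and so $\Lambda=1$. By homogeneity, $\Lambda-\Lambda_0$ vanishes when all other variables are set to zero. The monomial therefore has coefficient zero in $\Lambda-\Lambda_0$. Hence $\Lambda=\Lambda_0$.

*Part* (b). Set aside the first unit of each group, and consider the linear system

$$\sum_{i>1}u_{ti}=\sum_{j>1}u_{cj}=1,\qquad \sum_{i>1}u_{ti}X_{ti}=\sum_{j>1}u_{cj}X_{cj}.$$

Its solution set is affinely invariant. If the set is nonempty, let $u$ be its shortest element and put $\eta=N^{-2}(1+\max|u_{gi}|)^{-1}$. Otherwise put $u=0$ and $\eta=0$. Define

$$w_{g1}=1/N_g-\eta,\qquad w_{gi}=1/N_g+\eta u_{gi}\quad(i>1).$$

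These weights are admissible because $N^{-2}\le\min(1/N_g,\,1/m_g-1/N_g)$. Moreover,

$$D(w)=\overline X_t-\overline X_c-\eta(X_{t1}-X_{c1}).$$

Since $\eta$ is independent of the two units set aside, $B=\{1-E(\eta)\}\Delta$. With densities, the remaining units supply $N-4\ge p$ within-group differences that almost surely span $\mathbb R^p$. The system is then solvable, so $E(\eta)>0$. □

Case (ii) covers the usual forms of Mahalanobis, discriminant and propensity score matching, even when units are randomly ordered and ties are broken uniformly at random. For such methods, arbitrarily small contamination destroys exact EPBR.

COROLLARY 6.1. *Suppose a method has rational selection probabilities and is not inert. There is a pair $F^0$ such that, for every pair $F$, the method fails to be EPBR at $(1-\varepsilon)F+\varepsilon F^0$ for all but at most $N+1$ values of $\varepsilon\in[0,1]$.*

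PROOF. The proof of case (ii) used only $B_1\Delta_2-B_2\Delta_1=0$, so this equation fails at some $F^0$. Along the segment, its left side is a polynomial in $\varepsilon$ of degree at most $N+1$ that is nonzero at $\varepsilon=1$. □

**7. Maximum bias reduction without distributional assumptions.** The method of Theorem 6.1(b) removes very little bias. We now construct one that asymptotically removes as much as possible. Under (3), with $\Delta\neq0$, define

$$\lambda^*=\min\{\lambda\in[0,1]:\lambda\Delta\in K\}.$$

Since $K$ is convex and contains $\Delta$, Theorem 4.1(a) shows that any sequence of methods that are EPBR at $(F_t,F_c)$ satisfies

$$\liminf|\lambda|\ge\lambda^*.\tag{5}$$

This bound, which is in the spirit of [14], applies even to methods designed with knowledge of $F_t$ and $F_c$.

Choose an integer $L\ge2$ such that $n_g=\lfloor N_g/L\rfloor$ satisfies $(L-1)n_g\ge m_g$ in both groups. Without looking at the covariates, form $L$ disjoint blocks, each with $n_t$ treated and $n_c$ control units.

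Let $d_k$ be the difference of means in block $k$. Let $\hat K_k$ be the convex set of weighted differences of means in that block, for weights in $[0,(L-1)/m_g]$ that sum to one in each group. Then $d_k\in\hat K_k$. Define

$$\lambda_k=\min\{\lambda\in[0,1]:\lambda d_k\in\hat K_k\},\qquad \ell_k=\max_{l\ne k}\lambda_l.$$

We wish to shrink $d_k$ by the factor $\ell_k$, which is independent of it. The block with the largest $\lambda_k$ may be unable to achieve this alone, but the other blocks can always compensate.

LEMMA 7.1. *For every data set there are admissible weights with*

$$D(w)=\frac1L\sum_{k=1}^L\ell_kd_k.\tag{6}$$

PROOF. It suffices to find $a_k\in[0,1/(L-1)]$, with sum one, such that

$$a_k\lambda_k\le\ell_k/L\le a_k.\tag{7}$$

Then, by convexity, $\ell_kd_k/L=a_kz_k$ for some $z_k\in\hat K_k$. Multiplying the weights for $z_k$ by $a_k$, and giving zero weight to units outside the blocks, yields admissible weights satisfying (6).

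For this proof, number the blocks so that $\lambda_1\ge\lambda_2\ge\cdots$. If $\lambda_1=0$, take $a_k=1/L$. Otherwise put $\tau=\lambda_2/\lambda_1$ and

$$a_1=\frac\tau L,\qquad a_k=\frac{L-\tau}{L(L-1)}\quad(k\ge2).$$

These lie in $[0,1/(L-1)]$ and sum to one. For $k=1$ we have $a_1\lambda_1=\ell_1/L\le a_1$. For $k\ge2$ we have $\ell_k/L=\lambda_1/L\le1/L\le a_k$. Also $a_k\lambda_k\le a_k\tau\lambda_1\le\lambda_1/L$, because

$$L-1-\tau(L-\tau)=(1-\tau)(L-1-\tau)\ge0.$$

This proves (7). □

The *block method* uses the lexicographically smallest admissible $w$ satisfying (6), and can be computed by linear programming. This $w$ is a vertex of a polytope defined by bounds on the coordinates and $p+2$ equations. Hence all but at most $p+2$ units have inclusion probability $0$ or $1$. This observation comes from balanced sampling [3], and matching under linear constraints on means appears in [19].

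THEOREM 7.1. (a) *The block method is affinely invariant and universally EPBR. At every pair with finite means,*

$$B=\bar\lambda\Delta,\qquad \bar\lambda=E\max(\lambda_1,\dots,\lambda_{L-1})\in[0,1].$$

*Now assume* (3) *with $\alpha_t,\alpha_c<1$, and take $L=\lfloor\sqrt n\rfloor$, where $n=\min(N_t,N_c)$.*

(b) *At every pair with finite means and $\Delta\ne0$, $\bar\lambda\to\lambda^*$.*

(c) *If $0$ is interior to $K$, then $\bar\lambda=O(e^{-c\sqrt n})$ for some $c>0$. If second moments are also finite, then $E|D|^2=o(1/n)$.*

PROOF. The $\lambda_k$ and the set of admissible solutions of (6) are affinely invariant. The blocks are independent and identically distributed, so taking expectations in (6) proves (a).

Under (3), $(L-1)n_g/m_g\to1/\alpha_g>1$, so the method is eventually defined. Let $\lambda\in[0,1)$, and suppose $\lambda'\Delta\in K$ for some real $\lambda'<\lambda$. We claim that, for some $c>0$,

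$$P(\lambda_1>\lambda)=O(e^{-c\sqrt n}).\tag{8}$$

For a pair $u=(u_t,u_c)$ of bounded functions, put

$$\Phi(u)=\Big(\int u_t\,dF_t,\ \int u_c\,dF_c,\ \int xu_t\,dF_t-\int xu_c\,dF_c\Big).$$

Define $\hat\Phi(u)$ in the same way from the empirical distributions of block 1. Let $\mathcal E\subset\mathbb R^{p+2}$ be the range of the linear map $\Phi$. If $(a,b,\beta)$ is orthogonal to $\mathcal E$, then $a+\beta'X=0$ almost surely under $F_t$, and $b-\beta'X=0$ almost surely under $F_c$. Thus $\hat\Phi$ also takes its values in $\mathcal E$, almost surely.

Mix the functions representing $\lambda'\Delta$ with the constant $1$, which represents $\Delta$. This represents $\lambda\Delta$ by functions with $2\varepsilon\le v_g\le1/\alpha_g-2\varepsilon$ for some $\varepsilon>0$. Then

$$\Phi(v_t-\lambda,\,v_c-\lambda)=y,\qquad y=(1-\lambda,\,1-\lambda,\,0).$$

Small bounded perturbations of this pair give finitely many pairs $u^j$ with two properties:

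- $0\le\lambda+u_g^j\le1/\alpha_g-\varepsilon$;
- the $\Phi(u^j)$ are the vertices of a simplex that contains $y$ in its interior relative to $\mathcal E$.

Both properties persist if each $u^j$ is set to zero outside a large enough ball. The first persists because $0\le\lambda<1\le1/\alpha_g-2\varepsilon$, and the second because the means are finite.

The $\hat\Phi(u^j)$ are now built from averages of $n_g\ge\lfloor\sqrt n\rfloor$ bounded independent variables. By Hoeffding's inequality, their convex hull contains $y$ except with probability $O(e^{-c\sqrt n})$. When it does, $y=\hat\Phi(u)$ for a convex combination $u$ of the $u^j$. The weights $\{\lambda+u_g(X_{gi})\}/n_g$ then sum to one in each group and give the difference $\lambda d_1$. For large $n$ they lie in $[0,(L-1)/m_g]$. This proves (8).

It follows that $\bar\lambda\le\lambda+O(Le^{-c\sqrt n})$. Every $\lambda\in(\lambda^*,1)$ is allowed, so (5) and $\bar\lambda\le1$ give (b). If $0$ is interior to $K$, then $\lambda=0$ is allowed, which gives the first claim in (c) with a smaller $c$.

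For the last claim, convexity and independence give $E|D(w)|^2\le E(\ell_1^2)E|d_1|^2=O(\bar\lambda)$. At most $p+2$ units are selected at random, so

$$|D-D(w)|\le(p+2)\max_{g,i}\big(|X_{gi}|/m_g\big).$$

Finite second moments imply $E\max_i|X_{gi}|^2=o(N_g)$, so the right side has mean square $o(1/n)$. □

Random subsamples give variances of order $1/n$. Under (c), therefore, the percent reduction in variance also tends to 100 for every $Y$ that varies within both groups.

Many studies retain all treated units, and Theorem 6.1 then excludes a useful universally EPBR method. That obstruction disappears when the covariates have a known bounded range, as ordinal and dichotomous covariates do.

THEOREM 7.2. *Let $\Omega$ be a known bounded set, let $m_t=N_t$, and assume* (3) *with $\alpha_c<1$. There is a sequence of methods, each EPBR with $\lambda\in[0,1]$ at every pair concentrated on $\Omega$, such that $\lambda\to\lambda^*$ at every such pair with $\Delta\ne0$ and $F_c$ nondegenerate.*

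PROOF. Form $L=\lfloor\sqrt n\rfloor$ blocks as before. If $L<2$ or $Ln_c<m_c$, which happens only finitely often, select at random. Otherwise, let $C_k$ be the convex set of changes in the control mean of block $k$ obtainable with weights in $[0,L/m_c]$ that sum to one. Then $0\in C_k$.

Fix a polytope $\Pi$ containing all differences of points of $\Omega$. Let $\eta_k$ be the largest $\eta\in[0,1]$ such that

$$\eta d_k\in C_k\quad\text{and}\quad \eta\Pi/(L-1)\subset C_k.$$

Every smaller nonnegative $\eta$ also satisfies these conditions. Put $\zeta_k=\min_{l\ne k}\eta_l$.

Temporarily number the blocks so that $\eta_1\le\eta_2\le\cdots$, and set

$$z_1=\eta_1d_1,\qquad z_k=\eta_1d_k+\frac{\eta_2-\eta_1}{L-1}d_1\quad(k\ge2).$$

For $k\ge2$, $z_k$ is a convex combination of $\eta_2d_k$ and $\eta_2d_1/(L-1)$, and $d_1\in\Pi$. Hence $z_k\in C_k$ for every $k$. Also $\sum z_k=\sum\zeta_kd_k$. Dividing the corresponding weights by $L$ gives admissible control weights. In the original numbering $\zeta_k$ is independent of $d_k$, so $B=\{1-E(\zeta_1)\}\Delta$.

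Here $K=\mu_t-K_c$. If $0\le\eta<1-\lambda^*$, both $\mu_c$ and $\mu_c+\eta\Delta$ are represented in $K_c$ by functions bounded away from $0$ and $1/\alpha_c$. By nondegeneracy, the map $v\mapsto(\int v\,dF_c,\int xv\,dF_c)$ is onto $\mathbb R^{p+1}$. Apply the simplex argument used for (8) to this map, and apply Hoeffding's inequality to the block means.

Except with probability $O(e^{-c\sqrt n})$, the set $C_1$ then contains fixed balls around $0$ and $\eta\Delta$, and $\eta d_1$ lies in the second ball. For large $L$ the first ball contains $\eta\Pi/(L-1)$. Thus $P(\eta_1<\eta)=O(e^{-c\sqrt n})$, and $\liminf E(\zeta_1)\ge\eta$. Together with (5) and $\lambda\le1$, this gives $\lambda\to\lambda^*$. □

**8. Discussion.** The conclusions of Rubin and Stuart [15] depend only on the symmetries that the two covariate distributions share. Those symmetries are also necessary when the conclusions are to hold for all affinely invariant methods at all sample sizes. No class of distributions larger than that of Corollary 3.1 can therefore support their theorem.

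Distributional assumptions can be avoided by choosing the method. With at most $p+2$ units selected at random, the block method reduces the bias in every linear combination by exactly the same percentage, whatever the distributions. Asymptotically it matches the best EPBR method that knows them.

Two limitations remain. The threshold $n_0$ in Theorem 3.1 is not explicit, and by Theorem 3.2 any bound on it must involve the distributions. Also, although the EPBR property in Section 7 is exact, the optimality is asymptotic, and we have not determined the best universally EPBR method at a fixed sample size.
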